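\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}\def\OO{{\mathbb O}}
\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Cubic sevenfolds and the Hessian of the Cartan cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iliev and Manivel proved that a general cubic sevenfold has a finite, nonzero number of
representations as a linear section of the $E_6$-invariant cubic, and that these give
spherical vector bundles of rank nine. We give short proofs, without computer
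calculations and without Bott's theorem. Both results reduce to the bijectivity of one
multiplication map in an Artinian algebra, which follows from the hard Lefschetz theorem
on a toric fivefold. We also give a direct proof that the general eight dimensional
section is rational.
\end{abstract}

\maketitle

\section{Introduction}

The {\it Cartan cubic} $\cC\subset\PP^{26}$ is the hypersurface defined by the
determinant of the exceptional complex Jordan algebra. Its singular locus is the
{\it Cayley plane}, of dimension sixteen, and its smooth locus carries a natural vector
bundle $\cE$ of rank nine. Iliev and Manivel discovered that a general cubic sevenfold
$X$ is a linear section of $\cC$ in finitely many ways \cite[Proposition 3.1]{im}. Their
central theorem \cite[Theorem 3.4]{im} says that the resulting bundle $\cE_X$ satisfies
$$h^i(X,\End(\cE_X))=\delta_{i,0}+\delta_{i,3}.$$
It provides spherical objects in the Calabi-Yau category attached to $X$.

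In \cite{im} the first result rests on a {\sc Macaulay2} computation. The second is
proved separately. The symmetric and skew-symmetric parts of $\End(\cE_X)$ are studied
through a Koszul complex of length eighteen, by means of several tensor product
decompositions, Bott's theorem for four families of bundles on the Cayley plane, and a
verification with LiE. As far as we know these are still the only proofs. The later works
of Manivel \cite{man} and of Kim and Schreyer \cite{ks} on $\cE_X$ rely on \cite{im}, and
Abuaf's analogues for quartic double fivefolds \cite{ab} are proved with the help of a
computer.

Our approach is to compute on the whole ambient space before taking a linear section. The
Hessian of the Cartan cubic is one half of a matrix factorization. We show that the
cohomology of its complex of endomorphisms is just the coordinate ring of the Cayley plane
(Proposition \ref{end}). Away from the origin this comes down to the factorization
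$x\cdot y$ of the polynomial $xy$, and a weight argument shows that the origin
contributes nothing.

The cohomology of $\End(\cE_X)$ can then be read off, for {\it every} smooth seven
dimensional section, from an Artinian algebra $A$ with Hilbert function
$(1,10,28,28,10,1)$. The groups $H^0$ and $H^3$ are $A_0$ and $A_5$, while $H^1$ and $H^2$
are the kernel and cokernel of a multiplication map $A_2\ra A_3$ (Theorem \ref{rigid}).
The same map governs the existence and finiteness of the representations
(Theorem \ref{finite}). We prove that it is in general bijective by degenerating the
equations of the Cayley plane to monomial relations in the cohomology ring of a blow-up
of $(\PP^1)^5$ (Lemma \ref{toric}).

We end with a short proof that the general eight dimensional section of $\cC$ is rational
(Theorem \ref{rational}), which is \cite[Theorem 6.1]{im}. No result of \cite{im} is used
below. Besides the classical facts listed in \S\ref{basics}, the tools are Kodaira
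vanishing, the hard Lefschetz theorem, and the presentation of the cohomology ring of a
toric variety.

\section{Linear sections of the Cartan cubic}

\subsection{Classical facts}\label{basics}

Let $V=J_3(\OO)\simeq\CC^{27}$ and let $N$ be its cubic determinant. The group
$G\subset GL(V)$ preserving $N$ is connected and simple of type $E_6$, of dimension $78$.
It acts transitively on the smooth locus of $\cC=\{N=0\}$. There is a cubic form $N'$ on
$V^\vee$ satisfying the adjoint identity
\begin{equation}\label{adjoint}
dN'(dN(x))=N(x)\,x .
\end{equation}
See \cite{sv} for this background.

Put $S=\Sym V^\vee$. The $27$ partial derivatives of $N$ are linearly independent and
generate the ideal $J$ of the affine cone $Z\subset V$ over the Cayley plane. The set
$Z\setminus 0$ is the $G$-orbit of a highest weight vector. Such cones are normal and
Cohen-Macaulay \cite[Chapter 3]{bk}, and the Cayley plane has index twelve. Thus
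$$R=S/J$$
is a normal Gorenstein domain of dimension $17$, with canonical module $R(-12)$.

We use two standard expressions for $N$. The first is Cartan's \cite{ca}:
\begin{equation}\label{cartan}
N=\Pf(c)+\sum_{i,j}c_{ij}a_ib_j,
\end{equation}
where $a,b\in\CC^6$ and $c$ is a skew-symmetric matrix of order six.

The second is the expansion of the determinant with respect to one diagonal entry. Write
$V=\CC\oplus\Delta\oplus U$, where $(U,q)$ is a nondegenerate quadratic space of dimension
ten and $\Delta$ is a half-spin representation, of dimension sixteen. Clifford
multiplication gives symmetric maps $\gamma(u):\Delta\ra\Delta^\vee$ and
$\gamma'(u):\Delta^\vee\ra\Delta$, whose products in both orders are $q(u)\,\id$. Then
\begin{equation}\label{spin}
N(r,s,u)=r\,q(u)-\tfrac12\langle\gamma(u)s,s\rangle=r\,q(u)-(u,\sigma(s)).
\end{equation}
Here $(u,v)=q(u+v)-q(u)-q(v)$, and the last equality defines the quadratic map
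$\sigma:\Delta\ra U$. The equations of $Z$ become
\begin{equation}\label{Z}
q(u)=0,\qquad \gamma(u)s=0,\qquad ru=\sigma(s).
\end{equation}
On the eight dimensional quadric $Q=\{q=0\}\subset\PP(U)$, the kernels of the maps
$\gamma(u)$ form the spinor bundle $\cS\subset\Delta\otimes\cO_Q$. It has rank eight and
determinant $\cO_Q(-4)$ \cite{ot}. Our projective spaces parametrize lines.

\subsection{An Artinian algebra}

Let $L=\CC^9$ and consider the $G$-invariant map
$$\Phi:\Hom(L,V)\lra\Sym^3L^\vee,\qquad \varphi\mapsto N\circ\varphi .$$
A {\it Cartan representation} of the cubic $X=\{f=0\}\subset\PP(L)$ is a point $\varphi$
of $\Phi^{-1}(f)$. The image of $d\Phi_\varphi$ is the degree three part of the ideal
generated by the quadrics $\partial_vN\circ\varphi$, for $v\in V$.

Suppose that $X$ is smooth. If $\varphi(x)\in Z$ then $df(x)=0$, so $x=0$. Hence $\varphi$
identifies $L$ with a subspace of $V$ meeting $Z$ only at the origin. Since
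$\dim V/L=18>\dim Z$, some ten dimensional subspace $W\supset L$ has the same property. Let
$\ell\in W^\vee$ be an equation of $L$, and set
$$A=R\otimes_S\Sym W^\vee .$$

\begin{lemm}\label{artin}
The $17$ equations of $W$ form a regular sequence on $R$. The algebra $A$ is Gorenstein
with Hilbert function $(1,10,28,28,10,1)$, and the cokernel of $d\Phi_\varphi$ is
$A_3/\ell A_2$.
\end{lemm}

\begin{proof}
These equations are a system of parameters of the Gorenstein ring $R$. So they form a
regular sequence, and $A$ is Gorenstein with socle in degree $17-12=5$. Its Hilbert series
is $(1-t)^{17}(1+27t+351t^2+\cdots)=1+10t+28t^2+\cdots$, and symmetry gives the other
coefficients. Finally, $A/\ell A$ is the quotient of $\Sym L^\vee$ by the quadrics
$\partial_vN\circ\varphi$.
\end{proof}

\subsection{Existence and finiteness}

\begin{theo}\label{finite}
A general cubic sevenfold has a finite, nonzero number of Cartan representations modulo
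$G$. At each of them $d\Phi$ is surjective.
\end{theo}

As in \cite{beau,im}, the point is to find one $\varphi$ at which $d\Phi$ is surjective.
This is the step that was left to the computer.

\begin{lemm}\label{toric}
For some $\varphi\in\Hom(L,V)$, the ideal generated by the quadrics
$\partial_vN\circ\varphi$ contains all cubic forms on $L$.
\end{lemm}

\begin{proof}
In the coordinates (\ref{cartan}), restrict the partial derivatives of $N$ to the fifteen
dimensional subspace
$$V_0=\{a_1=\cdots=a_4=0,\quad b_3=\cdots=b_6=0,\quad c_{13}=c_{24}=c_{35}=c_{46}=0\}.$$
Give $c_{ij}$ the weight $(j-i)^2$, and give $a_i,b_j$ the weight zero. Each restricted
derivative then has a unique term of highest weight, which we record up to sign. For
$\partial N/\partial b_j=c_{5j}a_5+c_{6j}a_6$ and
$\partial N/\partial a_i=c_{i1}b_1+c_{i2}b_2$ these terms are
$$\begin{array}{cccccc}
a_6c_{16},& a_6c_{26},& a_6c_{36},& a_5c_{45},& a_6c_{56},& a_5c_{56},\\
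b_2c_{12},& b_1c_{12},& b_2c_{23},& b_1c_{14},& b_1c_{15},& b_1c_{16}.
\end{array}$$
Up to terms of weight zero, the other fifteen derivatives are the Pfaffians
$$c_{ij}c_{kl}-c_{ik}c_{jl}+c_{il}c_{jk},\qquad i<j<k<l,$$
whose terms are written here by strictly increasing weight. On $V_0$ the highest one is
$c_{il}c_{jk}$ if $k-j\ne2$, and $c_{ik}c_{jl}$ if $k-j=2$.

We claim that these $27$ monomials generate the Stanley-Reisner ideal $I$ of a smooth
projective toric fivefold $T$. Recall that this ideal has one variable for each invariant
prime divisor, and is generated by the products of divisors with empty intersection. Suppose
that it is generated by quadrics, and blow up a nonempty intersection $x\cap y$ of two
such divisors, with exceptional divisor $z$. This subdivides the edge $xy$ of the
associated simplicial complex. So the new ideal is obtained by adding $xy$, together with
$zw$ for each variable $w$ such that $xw$ or $yw$ was in the old ideal.

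Start from $(\PP^1)^5$, with its ten divisors named so that the ideal is
$$(a_5c_{56},\ c_{36}c_{45},\ c_{25}c_{34},\ c_{14}c_{23},\ b_2c_{12}),$$
and perform the following five blow-ups in order.
$$\begin{array}{c|c|l}
\text{center} & z & \text{new generators}\\ \hline
c_{25}\cap c_{36} & c_{26} & c_{25}c_{36},\ \ c_{26}c_{34},\ c_{26}c_{45}\\
c_{14}\cap c_{25} & c_{15} & c_{14}c_{25},\ \ c_{15}c_{23},\ c_{15}c_{34},\ c_{15}c_{36}\\
c_{14}\cap c_{26} & c_{16} & c_{14}c_{26},\ \ c_{16}c_{23},\ c_{16}c_{25},\ c_{16}c_{34},\ c_{16}c_{45}\\
a_5\cap c_{45} & a_6 & a_5c_{45},\ \ a_6c_{56},\ a_6c_{36},\ a_6c_{26},\ a_6c_{16}\\
b_2\cap c_{23} & b_1 & b_2c_{23},\ \ b_1c_{12},\ b_1c_{14},\ b_1c_{15},\ b_1c_{16}
\end{array}$$
We obtain exactly our $27$ monomials, which proves the claim.

By the theorem of Jurkiewicz and Danilov \cite[\S5.2]{fu}, $H^*(T,\CC)$ is the quotient of
$\Sym V_0^\vee/I$ by five linear forms, the variables lying in $H^2$. By the hard
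Lefschetz theorem, an ample class maps $H^4(T,\CC)$ onto $H^6(T,\CC)$. Lift this class to
a sixth linear form. The six forms cut out a subspace $\iota:L\hookrightarrow V_0$ of
dimension nine, on which the $27$ monomials generate all cubics.

Let $\varphi_t$ be obtained from $\iota$ by multiplying each coordinate of weight $w$ by
$t^w$. After division by suitable powers of $t$, the $27$ derivatives of $N$ composed with
$\varphi_t$ tend, as $t\ra\infty$, to the $27$ monomials composed with $\iota$. Generating
all cubics is an open condition, so we can take $\varphi=\varphi_t$ with $t$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Lemma \ref{toric}, $\Phi$ is dominant. So for a general cubic $f$, which is smooth, the
fiber $\Phi^{-1}(f)$ is nonempty, and $d\Phi$ is surjective at all its points by generic
smoothness. This fiber is smooth of dimension $243-165=78$. We show that each $G$-orbit in
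it has dimension $78$. The orbits will then be open, hence finite in number.

Let $\varphi$ be in the fiber. By Lemma \ref{artin}, $\ell:A_2\ra A_3$ is bijective. An
element of $A_1$ killed by $\ell$ is therefore killed by $A_1$, and so is zero, the socle
being $A_5$. Hence $\dim A_2/\ell A_1=18=45-27$. This means that the $27$ derivatives of
$N$ remain independent on $L$.

Now let $\xi\in\mathrm{Lie}(G)$ vanish on $L$. Differentiate the identity
$\langle dN(x),\xi x\rangle=0$ at $x\in L$, in any direction $y\in V$. We find that
$\partial_{\xi y}N$ vanishes on $L$. Thus $\xi y=0$ for all $y$, and the stabilizer of
$\varphi$ is finite.
\end{proof}

\noindent{\it Remark}. The choice of $V_0$ and of the weights was suggested by the toric
degenerations of minuscule varieties of Gonciulea and Lakshmibai \cite{gl}, combined with
the equatorial triangulations of Reiner and Welker \cite{rw}. Related initial ideals are
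surveyed in \cite{cht}. Applying hard Lefschetz to Stanley-Reisner rings is Stanley's
idea \cite{sta}.

\section{The rank nine bundle}

\subsection{The Hessian}

Let $M(x):V\ra V^\vee$ be the Hessian of $N$ at $x$, a symmetric matrix of linear forms.
Differentiating (\ref{adjoint}) and using $M(x)x=2\,dN(x)$, we see that the matrix of
quadratic forms $M'(x)=\mathrm{Hess}(N')(dN(x))-\frac12\,x\otimes x$ satisfies
$$M'M=N\,\id,\qquad\text{hence also}\qquad MM'=N\,\id .$$
This matrix factorization is studied in \cite{ks,kim}, and the formula for $M'$ can be
found in \cite{kim}. By (\ref{spin}), on $\Delta\oplus(\CC\oplus U)$ we have
\begin{equation}\label{block}
M(r,0,u)=(-\gamma(u))\oplus\begin{pmatrix}0&{}^tu\\ u&r\,\id_U\end{pmatrix}.
\end{equation}

At a point $p=(0,0,u)$ with $q(u)\ne0$, the kernel is $u^\perp\subset U$. By homogeneity
the cokernel of $M$ is a bundle $\cE$ of rank nine on the smooth locus of $\cC$. This is
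the bundle of \cite{im}: the entry locus of $p$ is the quadric $Q$, and
$\cE_p^\vee=u^\perp$ is the polar hyperplane of $p$ with respect to it.

A Cartan representation of a smooth cubic sevenfold $X$ thus defines a bundle $\cE_X$ on
$X$, with the presentation already used in \cite{im}:
\begin{equation}\label{pres}
0\ra V\otimes\cO_{\PP^8}(-1)\stackrel{M}{\lra}V^\vee\otimes\cO_{\PP^8}\ra\cE_X\ra0 .
\end{equation}

\begin{theo}\label{rigid}
Let $\varphi$ be a Cartan representation of a smooth cubic sevenfold $X$, and let
$\kappa$ be the dimension of the cokernel of $d\Phi_\varphi$. Then
$$h^i(X,\End(\cE_X))=1,\ \kappa,\ \kappa,\ 1\qquad\text{for}\quad i=0,1,2,3,$$
and the other cohomology groups vanish.

In particular, for every Cartan representation of a general cubic sevenfold, and so for a
general seven dimensional linear section of $\cC$,
$$h^i(X,\End(\cE_X))=\delta_{i,0}+\delta_{i,3}.$$
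\end{theo}

We will deduce this from a statement that involves no linear section.

\subsection{Endomorphisms of the matrix factorization}

The matrices $M$ and $M'$ form an odd endomorphism $D$ of the $\ZZ/2$-graded module
$(V^\vee\oplus V)\otimes S$, with $D^2=N\,\id$. The even and odd endomorphisms of this
module form a complex $K$ of graded free $S$-modules, indexed by $\ZZ$:
\begin{align*}
K^{2j}&=\End(V^\vee)\otimes S(3j)\ \oplus\ \End(V)\otimes S(3j),\\
K^{2j+1}&=\Hom(V,V^\vee)\otimes S(3j+1)\ \oplus\ \Hom(V^\vee,V)\otimes S(3j+2).
\end{align*}
Its differential is $d\psi=D\psi-(-1)^i\psi D$ for $\psi\in K^i$, and is $G$-equivariant.
For a cocycle $\psi$ we have $d(\partial_vD\cdot\psi)=\partial_vN\cdot\psi$. So $J$ kills
the cohomology of $K$, and the identity defines maps $R(3j)\ra H^{2j}(K)$.

\begin{prop}\label{end}
These maps are isomorphisms, and $H^{2j+1}(K)=0$ for all $j$.
\end{prop}

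Let $\cH^i$ be the sheaf on the affine space $V$ defined by $H^i(K)$. We first prove the
proposition away from the origin.

\begin{lemm}\label{local}
On $V\setminus0$, the maps $\cO_Z\ra\cH^{2j}$ are isomorphisms and $\cH^{2j+1}=0$.
\end{lemm}

\begin{proof}
All these sheaves are supported on $Z$. By (\ref{Z}), the affine space
$\Sigma=\{(1,0,u)\}$ meets the orbit $Z\setminus0$ transversally, at the single point
$e=(1,0,0)$. The action map $G\times\Sigma\ra V$ is therefore smooth, hence flat, along
$G\times\{e\}$. By equivariance, the pull-back of $K$ under this map is also the pull-back
of $K|_\Sigma$ under the projection. So it suffices to show that the cohomology of
$K|_\Sigma$ is $\CC\cdot\id$ in even degrees and zero in odd degrees.

On $\Sigma$ we have $N=q$, and row and column operations turn (\ref{block}) into
$\gamma\oplus(q)\oplus\id_{10}$. The factorizations $(q,1)$ and $(1,q)$ are contractible,
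so only $(\gamma,\gamma')$ matters. Write $q=x_1y_1+\cdots+x_5y_5$. By the construction of
the spin module, $(\gamma,\gamma')$ is the graded tensor product of the five
factorizations $(x_i,y_i)$.

For the factorization $(x,y)$ of $xy$ over $\CC[x,y]$, the even and odd differentials are
$(g,h)\mapsto(h-g)\cdot(x,-y)$ and $(g,h)\mapsto(yg+xh)\cdot\id$. Its even cohomology is
thus $\CC\cdot\id$ and its odd cohomology is zero. We conclude by the K\"unneth formula.
\end{proof}

To deal with the origin we use the one-parameter subgroup
$$\lambda(t)(r,s,u)=(t^{-4}r,\,t^{-1}s,\,t^{2}u),$$
which lies in $G$ by (\ref{spin}). From now on weights refer to $\lambda$. The coordinate
functions $r,s,u$ have weights $4,1,-2$. Let $\Omega\subset V$ be the open set $u\neq0$.

\begin{lemm}\label{weights}
For $p>0$, the groups $H^p(\Omega,K^i)$ and $H^p(\Omega,\cO_Z)$ have only positive weights.
\end{lemm}

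\begin{proof}
The only higher cohomology group of $\cO_\Omega$ is
$$H^9(\Omega,\cO_\Omega)=\CC[r,s]\otimes(u_1\cdots u_{10})^{-1}\,\CC[u_1^{-1},\ldots,u_{10}^{-1}],$$
whose weights are at least $20$. The generators of $K^i$ have weights at least $-8$. This
proves the first assertion.

The first two equations in (\ref{Z}) define a vector bundle of rank eight over the
punctured cone over $Q$, namely the pull-back of $\cS$. Where $u\ne0$, the third
expresses $r$ locally as a regular function of $(s,u)$. So $Z\cap\Omega$ is a closed
subvariety of this vector bundle, and is equal to it since both have dimension $17$. Hence
$$H^p(\Omega,\cO_Z)=\bigoplus_{m\ge0,\ n\in\ZZ}H^p(Q,\Sym^m\cS^\vee\otimes\cO_Q(n))
=\bigoplus_{m\ge0,\ n\in\ZZ}H^p(\PP(\cS),\cO(m,n)),$$
where $\PP(\cS)\subset\PP(\Delta)\times Q$. The summand $(m,n)$ has weight $m-2n$. If this
is not positive, then $n\ge0$. As the canonical bundle of $\PP(\cS)$ is $\cO(-8,-4)$, the
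summand is then zero by Kodaira vanishing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{end}]
Form the \v Cech double complex of $K$ for the covering of $\Omega$ by the ten affine sets
$u_k\ne0$. The covering is finite, so both spectral sequences converge. By Lemmas
\ref{local} and \ref{weights}, in weights $\le0$ neither the $K^i$ nor the $\cH^i$ have
higher cohomology on $\Omega$. Since $H^0(\Omega,K^i)=K^i$, the restriction map
$H^i(K)\ra H^0(\Omega,\cH^i)$ is bijective in these weights. So the kernel of
$$\rho:H^i(K)\lra H^0(V\setminus0,\cH^i)$$
has only positive weights. But each graded piece of this kernel is a finite dimensional
representation of $G$. As $G$ has no nontrivial character, the weights of such a
representation add up to zero. Therefore $\rho$ is injective.

For $i$ odd the target of $\rho$ is zero. For $i$ even it is
$H^0(Z\setminus0,\cO_Z)=R$, by normality, and $\rho(\id)=1$.
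\end{proof}

\noindent{\it Remark}. The computation in Lemma \ref{local} is the simplest case of
Kn\"orrer periodicity \cite{kn}. The principle that removing an unstable locus does not
change cohomology in a range of weights is that of Teleman's quantization theorem
\cite{tel}, and of the theory of windows \cite{seg,hl,bfk}.

\subsection{Restriction to the sevenfold}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $K_W$ and $K_L$ be the restrictions of $K$ to $W$ and $L$. A subscript $0$ will denote
the part of degree zero. We first recall the standard identification
\begin{equation}\label{ext}
H^i(X,\End(\cE_X))=H^i(K_L)_0 .
\end{equation}
The matrices $M$ and $M'$ define a complex $P$ with terms
$P_{2j}=V^\vee\otimes\cO_X(-3j)$ and $P_{2j+1}=V\otimes\cO_X(-3j-1)$, whose terms of
nonnegative index resolve $\cE_X$ \cite{eis}. By (\ref{pres}), $\cE_X(k)$ has no sections
for $k<0$ and no higher cohomology for $k\ge0$. So $\Hom(P,\cE_X)$ computes the left hand
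side of (\ref{ext}).

Now $(K_L)_0$ maps onto $\Hom(P,\cE_X)$: keep the component of $\psi$ with values in
$V^\vee$, and reduce it modulo $M$. The kernel is acyclic. Indeed, if this component of a
cocycle $\psi$ is $M\chi$, then $\psi-d\chi$ is a cocycle with values in $V$. Such a
cocycle is killed by $M$, hence is zero. This proves (\ref{ext}).

The equations of $W$ form a regular sequence on both $S$ and $R$. Cutting by them one at a
time, we deduce from Proposition \ref{end} that
$$H^{2j}(K_W)=A(3j),\qquad H^{2j+1}(K_W)=0 .$$
The sequence $0\ra K_W(-1)\stackrel{\ell}{\ra}K_W\ra K_L\ra0$ therefore gives exact
sequences
$$0\ra H^{2j-1}(X,\End(\cE_X))\ra A_{3j-1}\stackrel{\ell}{\lra}A_{3j}\ra
H^{2j}(X,\End(\cE_X))\ra0 .$$
We now apply Lemma \ref{artin}. For $j=0$ we get $H^0=A_0=\CC$. For $j=1$ we get
$h^1=h^2=\kappa$. For $j\ge2$ we get $H^3=A_5=\CC$ and the vanishing of all higher groups.
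The last assertion follows from Theorem \ref{finite}.
\end{proof}

\noindent{\it Remark}. By (\ref{pres}), $\cE_X(-k)$ has no cohomology for $1\le k\le7$. So
$\cE_X(-1)$ and $\cE_X(-2)$ lie in the Calabi-Yau category
$\langle\cO_X,\ldots,\cO_X(5)\rangle^\perp$. They are spherical, and so define the
auto-equivalences of \cite{im}, exactly when $d\Phi_\varphi$ is surjective.

\section{The eight dimensional sections}

The rationality of these cubics is proved in \cite{im} by finding inside them a fourfold
with one apparent double point. One can instead map them directly to a quadric. The map is
the one used in \cite[\S4]{im} to study sevenfolds, and is an analogue of the construction
of \cite{bd} for Pfaffian cubic fourfolds.

\begin{theo}\label{rational}
For a general subspace $W\subset V$ of dimension ten, the cubic eightfold
$Y=\cC\cap\PP(W)$ is rational.
\end{theo}

\begin{proof}
By Bertini's theorem $Y$ is smooth, hence irreducible. The space
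$\PP(W^\perp)\simeq\PP^{16}$ meets the dual Cayley plane, which is the sixteen dimensional
orbit of the linear form $r$ in $\PP(V^\vee)$. After acting by $G$, we may thus suppose
that $W$ is a general subspace of the hyperplane $\Delta\oplus U=\{r=0\}$, on which
$N=-(u,\sigma(s))$.

Let $[z]\in Q$. We saw in the proof of Lemma \ref{weights} that every $s\in\cS_z$ extends
to a point $(r,s,z)$ of $Z$. So $\sigma(s)=rz$, and $r\ne0$ for general $z$ and $s$
because $Z$ spans $V$. It follows that $N$ vanishes on the subspace
$\cS_z\oplus z^\perp$ of $\Delta\oplus U$, which has codimension nine. For general $W$ and
$z$, this subspace meets $W$ along a line, spanned by a vector $(s,u)$ with
$\sigma(s)\ne0$. This defines a rational map $Q\dashrightarrow Y$ with left inverse
$[s,u]\mapsto[\sigma(s)]$. Both varieties are irreducible of dimension eight, so $Y$ is
birational to the quadric $Q$.
\end{proof}

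\end{document}
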